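\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,cite}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}[1]{\mathsf{F}^{[#1]}}
\newcommand{\f}[1]{\mathsf{f}^{[#1]}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The degree 0 multipoint series of $\CP^1$ from a Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


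\maketitle

\section{Introduction}

In degree 0, the Gromov-Witten invariants of $\CP^1$ are integrals of
cotangent line classes against the Hodge classes $\lambda_g$ and
$\lambda_{g-1}$, and their generating functions are known in closed form
(Getzler, Okounkov and Pandharipande \cite{GOP}). The proof in \cite{GOP}
rests on the Toda hierarchy and the Virasoro constraints for $\CP^1$. In this
paper, we obtain both closed formulas from the ELSV formula for Hurwitz
numbers (Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV}) and one
three-term Pl\"ucker relation.

Let $\omega\in H^2(\CP^1,\Q)$ be the class of a point, and let $\ev_i$ and
$\psi_i$ be the evaluation maps and cotangent line classes on the moduli
space of stable maps. The degree 0 multipoint series is
$$
\CF^0[y_1,\dots,y_m|z_1,\dots,z_n] = \sum_{g=0}^\infty \eps^{2g}
\int_{[\Mbar_{g,m+n}(\CP^1,0)]^{\textup{vir}}}
\prod_{i=1}^m \frac{\ev_i^*\omega}{1-y_i\psi_i}
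\prod_{j=1}^n \frac{1}{1-z_j\psi_{m+j}} .
$$
Unstable terms are omitted, except that $\CF^0[y|~]$ and $\CF^0[y|z]$ are
given the genus 0 terms $y^{-2}$ and $(y+z)^{-1}$. The series vanishes for
$m>1$, because $\omega^2=0$. For $m=0$, it is denoted by
$\CF^0[z_1,\dots,z_n]$.

The power series
$$
b(z) = 1 - \frac{\eps z/2}{\tanh(\eps z/2)}
$$
is divisible by $z^2$. For integers $a\ge0$ and $i\ge1$, put
\begin{equation} \label{L}
L_{a,0}(z) = \int_0^z y^{a-1} b(y) \, dy , \qquad
L_{a,i}(z) = i \int_0^z L_{a,i-1}(y) \, dy .
\end{equation}
Throughout, $Z=z_1+\dots+z_n$ and $Z_J=\sum_{j\in J}z_j$. We prove the main
theorem of \cite{GOP}.

\begin{theorem} \label{main}
For $n\ge0$,
$$
\CF^0[y|z_1,\dots,z_n] = \frac{\eps(y+Z)/2}{\sinh(\eps(y+Z)/2)} \,
(y+Z)^{n-2} .
$$
For $n\ge1$,
\begin{multline*}
\CF^0[z_1,\dots,z_n] = - \frac{2}{Z} \cdot \frac{\eps Z/2}{\sinh(\eps Z/2)}
\Biggl( L_{n-1,0}(Z) \\
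+ \sum_{\emptyset\ne J\subsetneq\{1,\dots,n\}} \sum_{i=1}^{n-|J|}
\binom{n-|J|-1}{i-1} (Z-Z_J)^{n-|J|-i} L_{|J|-1,i}(Z_J) \Biggr) .
\end{multline*}
\end{theorem}

The sum in \cite{GOP} also allows $J=\emptyset$; that term is zero, since
$Z_\emptyset=0$.

Apart from the description of the virtual class in degree 0, the only
geometric result that we quote is the ELSV formula. We combine it with
textbook properties of Schur functions to obtain a quadratic equation for
Hodge integrals. The two lowest homogeneous parts of this equation read
$$
Dv = 0 , \qquad D\f{1} = b(S)v ,
$$
where $v$ and $\f{1}$ encode the $\lambda_g$ and $\lambda_{g-1}$ integrals,
and $D$ and $S$ are derivations. The first equation gives the first formula of
Theorem \ref{main}. It also says that $v$ may be treated as a constant in the
second equation, which is then solved by a telescoping sum.

The first formula was conjectured by Getzler and Pandharipande \cite{GP} and
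proved by Faber and Pandharipande \cite{FP1}, \cite{FP2}. Shorter proofs are
due to Liu, Liu and Zhou \cite{LLZ}, who use the Mari\~no-Vafa formula, and to
Goulden, Jackson and Vakil \cite{GJV} (see also Mulase and Zhang \cite{MZ}).
The idea of extracting the lowest terms of the ELSV formula is that of
\cite{GJV}, where it is applied to the cut-and-join equation. This determines
the $\lambda_g$ integrals up to a constant in each genus, and gives a
recursion for the $\lambda_{g-1}$ integrals, which is solved there for a few
values of $g$ and $n$. Yang \cite{Y} derives a different expression for the
$\lambda_{g-1}$ integrals from the loop equation of $\CP^1$ and the
$\lambda_g$ formula.

Our quadratic equation, Proposition \ref{ILW}, is not new: given the string
and dilaton equations, it is the intermediate long wave equation for Hodge
integrals, found by Buryak \cite{B1}, \cite{B2}. His proofs use the
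$\lambda_g$ formula and the theory of Dubrovin-Zhang hierarchies, so we give a
direct proof instead. It passes through an equation of modified KP type for
Hurwitz numbers, whose integrability goes back to Okounkov \cite{O}. A related
quadratic recursion for Hurwitz numbers is due to Dubrovin, Yang and Zagier
\cite{DYZ}, and the intermediate long wave equation is connected with the
modified KP and Toda hierarchies in Tutiya and Satsuma \cite{TS} and in Liu,
Wang and Zhang \cite{LWZ}. The use of a Pl\"ucker relation to prove a bilinear
equation is classical (Freeman and Nimmo \cite{FN}). From \cite{GOP} we borrow
the series $\f{0}$ and $\f{1}$ and the plan of calculating them in turn, but
none of the results of that paper.

\section{Hodge series}

Let $\lambda_j=c_j(\EE)$ be the Chern classes of the Hodge bundle on
$\Mbar_{g,n}$. For $h\ge0$ and $n\ge1$, put
$$
\F{h}[z_1,\dots,z_n] = \sum_{g=h}^\infty (-\eps^2)^g \int_{\Mbar_{g,n}}
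\frac{\lambda_{g-h}}{(1-z_1\psi_1)\dots(1-z_n\psi_n)} ,
$$
where the integrals over $\Mbar_{0,1}$ and $\Mbar_{0,2}$ are read as
$z_1^{-2}$ and $(z_1+z_2)^{-1}$. The space of degree 0 stable maps is
$\Mbar_{g,n}\times\CP^1$, and its virtual class is dual to
$e(\EE^\vee\boxtimes T_{\CP^1})=(-1)^g(\lambda_g-2\omega\lambda_{g-1})$; see
\cite{GP}. Hence
\begin{equation} \label{GW}
\CF^0[y|z_1,\dots,z_n] = \F{0}[y,z_1,\dots,z_n] , \qquad
\CF^0[z_1,\dots,z_n] = -2\F{1}[z_1,\dots,z_n] .
\end{equation}
Define
\begin{equation} \label{f}
\f{h}[z_1,\dots,z_n] = \frac{\sinh(\eps Z/2)}{\eps/2} \,
\F{h}[z_1,\dots,z_n] .
\end{equation}
Give each $z_i$ weight $1$, and give $\eps$ weight $-1$. Since $\Mbar_{g,n}$
has dimension $3g-3+n$, the series $\f{h}[z_1,\dots,z_n]$ is homogeneous of
weight $n-2+h$.

It is convenient to treat all $n$ at once. A \emph{family} is a sequence
$a=(a[z_1,\dots,z_n])_{n\ge0}$ of power series in $\eps$, whose coefficients
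are symmetric rational functions with no poles in the region
$z_1,\dots,z_n>0$. Families form a commutative ring under the product
$$
(a\cdot a')[z_1,\dots,z_n] = \sum_{I\sqcup J=\{1,\dots,n\}} a[z_I] \, a'[z_J] ,
$$
where $z_I$ is the list of variables indexed by $I$. The operators
$$
(Sa)[z_1,\dots,z_n] = Z \, a[z_1,\dots,z_n] , \qquad
(Ea)[z_1,\dots,z_n] = \sum_{i=1}^n z_i \frac{\p}{\p z_i} a[z_1,\dots,z_n]
$$
are derivations of this ring. We regard $\F{h}$ and $\f{h}$ as families which
vanish for $n=0$, and set
$$
\FF = \sum_{h=0}^\infty (-1)^h\F{h} , \qquad
\ff = \sum_{h=0}^\infty (-1)^h\f{h} , \qquad v = S\f{0} .
$$

The series $v[z_1,\dots,z_n]$ and $\f{1}[z_1,\dots,z_n]$ belong to
$\Q[z_1,\dots,z_n][[\eps]]$, and by \eqref{f},
\begin{equation} \label{initial}
v[0] = 1 , \qquad \f{1}[0,\dots,0] = 0 .
\end{equation}
Note that an element of $\Q[z_1,\dots,z_n][[\eps]]$ is determined by its image
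under $E$ together with its value at $z_1=\dots=z_n=0$.

\section{Hurwitz series}

Let $p_k$ be the power sums and $s_\nu$ the Schur functions. We work in
$\Q[[p_1,p_2,\dots,\eps]]$. Let $\theta=\sum_k kp_k\,\p/\p p_k$ be the degree
operator, and write
$$
\phi^\pm = e^{\pm\eps\theta/2}\phi .
$$
The maps $\phi\mapsto\phi^\pm$ are ring automorphisms.

Identify the centre of $\Q[\Sym_d]$ with the space of symmetric functions of
degree $d$, by sending a permutation of cycle type $\mu$ to
$p_\mu=p_{\mu_1}\dots p_{\mu_n}$. Let $K$ be the operator which corresponds,
in each degree, to multiplication by the sum of all transpositions. It
commutes with $\theta$, and $Ke^{p_1}=\frac12p_2e^{p_1}$. By Frobenius's
formula (Macdonald \cite[\S I.7]{M}),
\begin{equation} \label{Frob}
Ks_\nu = c(\nu)s_\nu , \qquad c(\nu) = \frac12 \sum_j \nu_j(\nu_j-2j+1) .
\end{equation}
Put
$$
\tau = e^{\eps K}e^{p_1} , \qquad H = \log\tau .
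$$
The coefficient of $\eps^rp_\mu$ in $\tau$ is $1/(r!\,d!)$ times the number of
$r$-tuples of transpositions in $\Sym_d$ whose product has cycle type $\mu$,
where $d=|\mu|$. The series $H$ counts in the same way those tuples which
generate a transitive subgroup.

\begin{lemma} \label{bilinear}
The series $H$ satisfies
$$
\frac{\p}{\p\eps}(H^+-H^-) = \frac12 \bigl( \theta(H^+-H^-) \bigr)^2
+ \frac12 \theta^2(H^++H^-) .
$$
\end{lemma}
\begin{proof}
Fix $N\ge2$, and specialize to $p_k=x_1^k+\dots+x_N^k$. Let $T$ be the
operator which multiplies the monomial $x_1^{k_1}\dots x_N^{k_N}$ by
$\exp\bigl(\frac\eps2\sum_i(k_i-N)^2\bigr)$, and let
$$
\Delta_- = \det\bigl(x_i^{N-j}\bigr) , \qquad
\Delta_+ = \det\bigl(x_i^{N-j+1}\bigr) .
$$
We claim that for every series $\phi$ in the $p_k$,
\begin{equation} \label{T}
T(\Delta_\pm\phi) = T(\Delta_\pm) \, (e^{\eps K}\phi)^\pm .
\end{equation}
It suffices to take $\phi=s_\nu$. If $\nu$ has more than $N$ parts, both sides
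vanish. Otherwise, $\Delta_\pm s_\nu=\det\bigl(x_i^{\nu_j+N-j+a}\bigr)$, where
$a=(1\pm1)/2$, and \eqref{T} follows from \eqref{Frob} and the identity
$$
\frac12\sum_{j=1}^N(\nu_j-j+a)^2 = \frac12\sum_{j=1}^N(a-j)^2 + c(\nu)
\pm \frac{|\nu|}{2} .
$$

The operator $T$ acts on each variable separately, so
$$
T\bigl(e^{p_1}\det(x_i^{k_j})\bigr) = \det\bigl(A_{k_j}(x_i)\bigr) , \qquad
A_k(x) = \sum_{m=0}^\infty e^{\eps(k+m-N)^2/2} \, \frac{x^{k+m}}{m!} .
$$
Denote this determinant by $[k,l]$ when
$(k_1,\dots,k_N)=(k,l,N-2,N-3,\dots,1)$. These determinants have their last
$N-2$ columns in common, and hence satisfy the Pl\"ucker relation
$$
[N+1,N]\,[N-1,0] - [N+1,N-1]\,[N,0] + [N,N-1]\,[N+1,0] = 0 .
$$
In the three first factors, $\det(x_i^{k_j})$ is $\Delta_+$ times $s_{1,1}$,
$s_1$ and $1$ respectively. In the three second factors, it is
$(-1)^N\Delta_-$ times $1$, $s_1$ and $s_2$. Apply \eqref{T}, and cancel
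$(-1)^NT(\Delta_+)T(\Delta_-)$. Writing $\tau_\nu=e^{\eps K}(s_\nu e^{p_1})$,
we obtain
\begin{equation} \label{Plucker}
\tau_{1,1}^+ \, \tau^- - \tau_1^+ \, \tau_1^- + \tau^+ \, \tau_2^- = 0 .
\end{equation}
As $N$ is arbitrary, \eqref{Plucker} holds without specializing the $p_k$.

Since $s_1=p_1$, $s_{1,1}=\frac12(p_1^2-p_2)$ and $s_2=\frac12(p_1^2+p_2)$, we
have
$$
\tau_1 = \theta\tau , \qquad
\tau_{1,1} = \bigl( \tfrac12\theta(\theta-1) - K \bigr)\tau , \qquad
\tau_2 = \bigl( \tfrac12\theta(\theta-1) + K \bigr)\tau .
$$
Moreover, $\p\tau^\pm/\p\eps=(K\pm\frac12\theta)\tau^\pm$. Thus
\eqref{Plucker} reads
$$
\Bigl( \frac12\theta^2\tau^+ - \frac{\p\tau^+}{\p\eps} \Bigr) \tau^-
- (\theta\tau^+)(\theta\tau^-)
+ \tau^+ \Bigl( \frac12\theta^2\tau^- + \frac{\p\tau^-}{\p\eps} \Bigr) = 0 .
$$
Substitute $\tau^\pm=\exp(H^\pm)$ and divide by $\tau^+\tau^-$.
\end{proof}

The ELSV formula \cite{ELSV} states that if $\mu$ is a partition of $d$ with
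$n$ parts, and $r=2g-2+n+d$, then the coefficient of $\eps^rp_\mu$ in $H$ is
$$
\frac{1}{|\Aut\mu|} \prod_{i=1}^n \frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\Mbar_{g,n}} \frac{1-\lambda_1+\dots+(-1)^g\lambda_g}
{(1-\mu_1\psi_1)\dots(1-\mu_n\psi_n)} .
$$
With our convention for $\Mbar_{0,1}$ and $\Mbar_{0,2}$, the two unstable
cases are classical formulas of Hurwitz \cite{Hur}. By the Riemann-Hurwitz
formula, no other values of $r$ occur.

\begin{proposition} \label{ILW}
For $n\ge1$,
$$
\Bigl( \eps\frac{\p}{\p\eps} + n - 1 \Bigr) \ff[z_1,\dots,z_n]
= \Bigl( \frac12 (S\ff)^2 - b(S)S\ff \Bigr)[z_1,\dots,z_n] .
$$
\end{proposition}
\begin{proof}
To a family $a$, associate the series
$$
\langle a\rangle = \sum_{n=0}^\infty \frac{1}{n!}
\sum_{\mu_1,\dots,\mu_n\ge1} a[\mu_1,\dots,\mu_n]
\prod_{i=1}^n \frac{\eps^{\mu_i+1}\mu_i^{\mu_i}}{\mu_i!} \, p_{\mu_i} .
$$
The map $a\mapsto\langle a\rangle$ is a ring homomorphism, and
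$\theta\langle a\rangle=\langle Sa\rangle$. It is injective, because a
rational function which vanishes at all points with positive integer
coordinates is zero.

The ELSV formula says that $H=\eps^{-2}\langle\FF\rangle$. By \eqref{f}, it
follows that $H^+-H^-=\eps^{-1}\langle\ff\rangle$. Multiplied by $\eps^2$, the
three terms of Lemma \ref{bilinear} are therefore
\begin{align*}
\eps^2\frac{\p}{\p\eps}(H^+-H^-)
&= \Bigl\langle \Bigl( \eps\frac{\p}{\p\eps} + n - 1 + S \Bigr) \ff
\Bigr\rangle , \\
\frac{\eps^2}{2} \bigl( \theta(H^+-H^-) \bigr)^2
&= \Bigl\langle \frac12 (S\ff)^2 \Bigr\rangle , \\
\frac{\eps^2}{2} \theta^2(H^++H^-)
&= \bigl\langle S^2\cosh(\eps S/2)\FF \bigr\rangle
= \bigl\langle (1-b(S))S\ff \bigr\rangle ,
\end{align*}
where $n$ acts on a family by multiplying each component by its number of
variables. The terms $S\ff$ cancel, and injectivity gives the result.
\end{proof}

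Let $D$ be the derivation of the ring of families defined by
$Da=Ea-v\cdot Sa$.
\begin{corollary} \label{D}
$Dv=0$ and $D\f{1}=b(S)v$.
\end{corollary}
\begin{proof}
By homogeneity, the operator $\eps\,\p/\p\eps+n-1$ acts on
$\f{h}[z_1,\dots,z_n]$ as $E+1-h$. In $n$ variables, $S\f{h}$ has weight
$n-1+h$, the product $S\f{h}\cdot S\f{h'}$ has weight $n-2+h+h'$, and $b(Z)$
has weight $0$. The parts of Proposition \ref{ILW} of weights $n-2$ and $n-1$
are thus
$$
(E+1)\f{0} = \tfrac12v^2 , \qquad -E\f{1} = - v\cdot S\f{1} - b(S)v .
$$
The second equation is $D\f{1}=b(S)v$. Applying $S$ to the first, and using
$S(E+1)=ES$, we get $Ev=v\cdot Sv$.
\end{proof}

\section{Calculation of $\f{0}$}

We calculate all of the divided powers $w_i=v^i/i!$ of $v=S\f{0}$ together.
Since $v$ vanishes for $n=0$, we have $w_i[z_1,\dots,z_n]=0$ when $i>n$.
\begin{theorem} \label{f0}
If $1\le i\le n$, then
$$
w_i[z_1,\dots,z_n] = \binom{n-1}{i-1} Z^{n-i} .
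$$
\end{theorem}
\begin{proof}
Since $D$ is a derivation and $Dv=0$, we have $Dw_i=0$, that is,
$$
Ew_i = v\cdot Sw_i = i\,Sw_{i+1} .
$$
Taking $i=n=1$ gives $Ev[z]=0$, so that $v[z]=1$ by \eqref{initial}. Hence
$w_n[z_1,\dots,z_n]=v[z_1]\dots v[z_n]=1$, which is the case $i=n$.

For $i<n$, descending induction on $i$ gives
$$
Ew_i[z_1,\dots,z_n] = i\binom{n-1}{i} Z^{n-i}
= E \biggl( \binom{n-1}{i-1} Z^{n-i} \biggr) .
$$
The series $w_i[z_1,\dots,z_n]$ has positive weight $n-i$, so it vanishes at
$z_1=\dots=z_n=0$, as does $Z^{n-i}$. This completes the induction.
\end{proof}

In particular, $v[z_1,\dots,z_n]=Z^{n-1}$, and \eqref{f} yields
$$
\F{0}[z_1,\dots,z_n] = \frac{\eps Z/2}{\sinh(\eps Z/2)} \, Z^{n-3}
\qquad (n\ge1) .
$$
By \eqref{GW}, this is the first formula of Theorem \ref{main}.

\section{Calculation of $\f{1}$}

For $i\ge0$, let $\ell_i$ be the family which vanishes for $n=0$ and is given
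for $n\ge1$ by
$$
\ell_i[z_1,\dots,z_n] = L_{n-1,i}(Z) .
$$
\begin{theorem} \label{f1}
$\f{1}=\sum_{i=0}^\infty w_i\cdot\ell_i$.
\end{theorem}
\begin{proof}
Denote the sum by $\g$; only finitely many of its terms contribute for each
$n$. On functions of $Z$, the operator $E$ acts as $Z\,d/dZ$. The definition
\eqref{L} and the formula $v[z_1,\dots,z_n]=Z^{n-1}$ therefore give
$$
E\ell_0 = b(S)v , \qquad E\ell_{i+1} = (i+1)S\ell_i .
$$
Since $Dw_i=0$ and $v\cdot w_i=(i+1)w_{i+1}$, the sum for $D\g$ telescopes:
$$
D\g = \sum_{i=0}^\infty w_i\cdot(E\ell_i-v\cdot S\ell_i)
= \sum_{i=0}^\infty \bigl( w_i\cdot E\ell_i - w_{i+1}\cdot E\ell_{i+1} \bigr)
= b(S)v .
$$

By Corollary \ref{D}, the difference $\delta=\f{1}-\g$ satisfies
$E\delta=v\cdot S\delta$. It vanishes for $n=0$. Suppose that it vanishes in
fewer than $n$ variables. As $v$ vanishes for $n=0$, we obtain
$E\delta[z_1,\dots,z_n]=0$. Also $\delta[0,\dots,0]=0$, by \eqref{initial} and
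\eqref{L}. Hence $\delta[z_1,\dots,z_n]=0$, and the theorem follows by
induction.
\end{proof}

The term $i=0$ of Theorem \ref{f1} is $L_{n-1,0}(Z)$. For $i\ge1$, Theorem
\ref{f0} and the definition of the product give
$$
(w_i\cdot\ell_i)[z_1,\dots,z_n] =
\sum_{\substack{J\subset\{1,\dots,n\}\\0<|J|\le n-i}}
\binom{n-|J|-1}{i-1} (Z-Z_J)^{n-|J|-i} L_{|J|-1,i}(Z_J) .
$$
Thus $\f{1}[z_1,\dots,z_n]$ is the expression in large parentheses in the
second formula of Theorem \ref{main}. That formula now follows from \eqref{GW}
and \eqref{f}, and the proof of Theorem \ref{main} is complete.

For example,
$$
\f{1}[z_1,z_2] = L_{1,0}(z_1+z_2) + L_{0,1}(z_1) + L_{0,1}(z_2)
= - \frac{\eps^2}{24} (z_1+z_2)(z_1^2+z_1z_2+z_2^2) + O(\eps^4) ,
$$
in agreement with
$\int_{\Mbar_{1,2}}\psi_1^2=\int_{\Mbar_{1,2}}\psi_1\psi_2=\frac1{24}$.

The equation $D\f{1}=b(S)v$ is the contraction with the Euler vector field of
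the recursion in \cite[Theorem 4.1]{GOP}. The solution is verified there by
means of two identities of Abel-Hurwitz type, proved by enumerating trees. In
the argument above, their role is played by the equation $Dv=0$.

\end{document}
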